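\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Functional identities of one variable on prime rings]{Functional identities of one variable on prime rings of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a noncommutative prime ring with extended centroid $C$ and PI degree $n\le\infty$. We describe the traces of $d$-additive maps $q_i$ for which $\sum_{i=0}^m x^iq_i(x)x^{m-i}$ always lies in $C$, provided that $\cha(R)=0$, or $\cha(R)=p$ and $d+m\le(n-1)(p-1)$. Bre\v sar and \v Spenko treated multilinear maps on centrally closed algebras of characteristic $0$, and asked for an extension to prime rings and multiadditive maps. For commuting traces we find the exact bound. In characteristic $0$, every commuting trace of a $d$-additive map equals $\sum\mu_i(x)x^i$, where $\mu_i:R\to C$ is a polynomial map of degree at most $d-i$. If $\cha(R)=p$ and $R\not\cong M_n(\F_p)$, the same holds if and only if $d\le n(p-1)$.
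\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary 16R60. Secondary 13A35, 13C40, 16N60.}

\maketitle

\section{Introduction}

Let $R$ be a prime ring, $Q$ its maximal left ring of quotients, and $C$ its extended centroid. A map $q:R\to Q$ is {\em commuting} if $[q(x),x]=0$ for all $x\in R$. It is the {\em trace} of a $d$-additive map $M$ if $q(x)=M(x,\dots,x)$. A commuting trace has a {\em standard form} if
\begin{equation}\label{st}
q(x)=\sum_{i=0}^d\mu_i(x)x^i,
\end{equation}
with $\mu_i:R\to C$ the trace of a $(d-i)$-additive map. Bre\v sar established this form for $d=1$ \cite{B1} and, under two restrictions, for $d=2$ \cite{B2}. By the work of Bre\v sar and \v Semrl \cite{BSe}, the only restriction needed for $d=2$ is $\cha(R)\ne2$. Lee, Lin, Wang, and Wong \cite{LLWW} handled every $d$, assuming that the characteristic is $0$ or greater than $d$ and that $R$ does not satisfy the standard identity $S_{2d}$. Bre\v sar and \v Spenko \cite[Theorem 3.3]{BS1} removed the last assumption for multi{\em linear} maps on centrally closed algebras of characteristic $0$. In the same setting they solved the general identity of one variable
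\begin{equation}\label{fi}
\sum_{i=0}^m x^iq_i(x)x^{m-i}\in C\quad\text{for all }x\in R
\end{equation}
\cite[Theorem 7.1]{BS1}, and they posed the problem of doing so for prime rings and multiadditive maps. The case where $d=1$ and the sum is zero is due to Beidar \cite[Theorem 4.4]{Bei}. The sequel \cite{BS2} treats identities in several variables, again for multilinear maps on matrix algebras. Further background can be found in \cite{B3,B4,FI}.

Our first goal is to decide when \eqref{st} holds. We show that it does whenever $\cha(R)=0$ or $\cha(R)>d$, so the hypothesis on $S_{2d}$ in \cite{LLWW} is superfluous for all prime rings. In characteristic $p\le d$ there is a simple obstruction: the identity map is the trace of a $p$-additive map. It is therefore natural to allow $\mu_i$ to be a {\em polynomial map of degree at most} $d-i$, that is, a sum of traces of $j$-additive maps with $0\le j\le d-i$. Let $R\not\cong M_n(\F_p)$ have PI degree $n$, where $2\le n\le\infty$. We prove that all commuting traces of $d$-additive maps have this form if and only if
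$$d\le n(p-1)$$
(Theorem \ref{comm}). Corollary \ref{strict} gives the exact criterion for the standard form in the original sense.

Our second goal is to solve the problem from \cite{BS1}. Theorem \ref{main} describes all solutions of \eqref{fi} if $\cha(R)=0$, if $R$ is not a PI ring, or if $\cha(R)=p$ and $d+m\le(n-1)(p-1)$. It also covers multilinear maps on prime algebras over any infinite field. Some bound is needed in characteristic $p$, but we do not determine the best one for \eqref{fi}.

We take from \cite{BS1} the idea of passing to a generic matrix. The new difficulty is that $p$-th powers of additive functions are additive. Controlling degrees thus leads to a generic matrix whose entries have zero $p$-th powers, and the integral closedness and unique factorization used in \cite{BS1} are lost. We show instead that in low degrees such a matrix has the same relevant syzygies as an ordinary generic matrix. The counterexamples come from the Frobenius splitting of a determinantal ring.

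From Section \ref{s3} on, $R$ is a noncommutative prime algebra, not necessarily unital, over a field $k$. Multilinear and polynomial maps are taken over $k$, and
$$N=|k|\quad(N=\infty\text{ if $k$ is infinite}).$$
This includes multiadditive maps on prime rings. In characteristic $p$ take $k=\F_p$. In characteristic $0$ take $k=\mathbb Q$, and extend the maps uniquely to $R\otimes\mathbb Q\subseteq Q$.

\section{Commutative algebra preliminaries}\label{s2}

Let $K$ be a field and $2\le N\le\infty$. Given a matrix $W$ of distinct indeterminates, let $T=T_N(W)$ be the quotient of $K[W]$ by the $N$-th powers of the entries; we set $T_\infty(W)=K[W]$. A monomial has {\em multidegree} $(\alpha,\beta)$ if it has degree $\alpha_i$ in row $i$ and degree $\beta_j$ in column $j$. Standard basis vectors are denoted by $\eps_i$, and $Y=(\xi_{ij})$ is the generic $n\times n$ matrix. We split off the last row and column of $W$, or of $Y$, by writing it as
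$$\begin{pmatrix}Z&u\\v&z\end{pmatrix}.$$

Two observations will be used without comment. First, the solutions of linear equations described below remain valid over $T\otimes_KB$ for any commutative $K$-algebra $B$, with degrees counted in $W$ only. To see this, expand in a basis of $B$. Second, the relation $z^N=0$ does not affect expressions of degree less than $N$ in the last row, or in the last column. These may be treated as ordinary polynomials in $z$.

For $N=\infty$, Lemma \ref{rect} and Proposition \ref{two} are classical. They express exactness properties of the Hilbert--Burch complex and its dual, and of the Gulliksen--Neg\aa rd complex \cite{BV,GN}. Our concern is the degree range for finite $N$. When $N$ is a power of $\cha(K)$, the first lemma is closely related by duality to the computation of the diagonal $F$-threshold of the determinant in \cite{BRRS}, which uses sheaf cohomology.

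\begin{lemma}\label{det}
If $f\in T_N(Y)$, $\deg f<n(N-1)$, and $f\det Y=0$, then $f=0$. Hence $Y$ annihilates no nonzero row or column vector of degree less than $n(N-1)$.
\end{lemma}

\begin{proof}
The cases $N=\infty$ and $n=1$ are clear. Otherwise, suppose that $f\neq0$ has multidegree $(\alpha,\beta)$ and degree $e$. After permuting rows and columns, $\alpha_n\le e/n\le\beta_n$, so $\alpha_n\le N-2$. Since $\det Y-z\det Z$ is free of $z$, the leading coefficient of $f$ with respect to $z$ annihilates $\det Z$. Its degree in $Z$ is at most $e-e/n<(n-1)(N-1)$, so it vanishes by induction, a contradiction. For the last assertion, multiply by $\adj Y$.
\end{proof}

For $W$ of size $(l+1)\times l$, define the row vector $\delta(W)$ by $\delta(W)w=\det(W|w)$. If $l\geq 1$, then
\begin{equation}\label{del}
\delta(W)=\bigl(-z\delta(Z)+g,\ \det(Z|u)\bigr)\quad\text{with $g$ free of $z$.}
\end{equation}

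\begin{lemma}\label{rect}
Let $W$ be of size $(l+1)\times l$, and let $w$ be a vector over $T_N(W)$ of degree less than $l(N-1)$ (of any degree if $l=0$).
\begin{enumerate}
\item[(a)] If $wW=0$, then $w=\lambda\delta(W)$ for some $\lambda\in T$.
\item[(b)] If $\delta(W)w=0$, then $w=Wb$ for some $b\in T^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $l$, first for $N=\infty$ and then for finite $N$. The case $l=0$ is trivial. Let $w'$ consist of the first $l$ entries of $w$, and let $w''$ be the last entry. If $w'\ne0$, let $h$ be its degree in $z$ and $w'_h$ its leading coefficient. The rearrangements of rows and columns below are needed only for finite $N$.

(a) We may assume that $w_i$ has multidegree $(\alpha-\eps_i,\beta)$ for each $i$. Then $(wW)_j$ has multidegree $(\alpha,\beta+\eps_j)$. Let $N$ be finite. If all $\alpha_i<N$, the relations of $T$ play no role and the case $N=\infty$ applies. Otherwise we arrange that $\alpha_{l+1}\ge N$ and $\beta_l\le N-2$. We may then compare coefficients of powers of $z$. Moreover, $w'$ has degree at most $\deg w-N$ in $Z$, so the induction hypothesis is available.

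The equations are $w'Z+w''v=0$ and $w'u+w''z=0$. Suppose $h\ge1$. Then $w''$ has degree less than $h$ in $z$, so $w'_hZ=0$ and $w'_h=\lambda\delta(Z)$. By \eqref{del}, adding $\lambda z^{h-1}\delta(W)$ to $w$ lowers $h$. Here and below, the correction is taken in the same multidegree as the given solution. We may thus assume that $w'$ is free of $z$. Then $w''=0$ and $w'(Z|u)=0$, so $w'=0$ by Lemma \ref{det}.

(b) Now let $w_i$ have multidegree $(\alpha+\eps_i,\beta)$. Then $\delta(W)w$ has degree $\alpha_i+1$ in row $i$ and $\beta_j+1$ in column $j$. For finite $N$, either the case $N=\infty$ applies, or we can arrange that $\alpha_{l+1}\ge N-1$ and $\beta_l\le N-2$. Again we may compare coefficients and use the induction hypothesis.

Subtract a multiple of the last column of $W$ to make $w''$ free of $z$. If $w'\neq0$, then \eqref{del} gives $\delta(Z)w'_h=0$, so $w'_h=Zb$. If $h\ge1$, subtracting
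$$W\begin{pmatrix}z^hb\\-z^{h-1}vb\end{pmatrix}=\begin{pmatrix}z^hZb-z^{h-1}uvb\\0\end{pmatrix}$$
lowers $h$. If $h=0$, subtract $W\binom b0$. We arrive at $w'=0$. Then $w''\det(Z|u)=0$, and $w''=0$ by Lemma \ref{det}.
\end{proof}

In the rest of this section $T=T_N(Y)$.

\begin{proposition}\label{two}
If $q,r\in M_n(T)$ have degree less than $n(N-1)$ and $qY=Yr$, then
\begin{equation}\label{triv}
(q,r)=(Ys+\mu,\ sY+\mu)
\end{equation}
for some $s\in M_n(T)$ and $\mu\in T$.
\end{proposition}

\begin{proof}
For $n=1$, Lemma \ref{det} gives $q=r$. Let $n\ge2$. The equation splits into components in which $q_{ij}$, $r_{ij}$, and $(qY-Yr)_{ij}$ have the respective multidegrees
\begin{equation}\label{grad}
(\alpha+\eps_i-\eps_j,\beta),\qquad(\alpha,\beta+\eps_j-\eps_i),\qquad(\alpha+\eps_i,\beta+\eps_j).
\end{equation}
Consider one component, with $q$ and $r$ of degree $e$, and arrange that $\alpha_n\le e/n\le\beta_n$. Since $\alpha_n+1<N$, we may compare coefficients of powers of $z$. Write
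$$q=\begin{pmatrix}a&b\\c&f\end{pmatrix},\qquad r=\begin{pmatrix}a'&b'\\c'&f'\end{pmatrix}.$$
In the first $n-1$ columns of $Y$, the entries of $q$ and $a'$ have degree $e-\beta_n<(n-1)(N-1)$.

We reduce $(q,r)$ to zero by subtracting pairs of the form \eqref{triv}. Using the off-diagonal blocks of $s$, make $c$ and $b'$ free of $z$. The equation $cu+fz=vb'+zf'$ then gives $f=f'$, and a choice of $\mu$ makes $f=f'=0$. The other equations become
\begin{equation}\label{blocks}
aZ+bv=Za'+uc',\qquad au+bz=Zb',\qquad cZ=va'+zc'.
\end{equation}
Let $h\ge0$ be minimal such that $a$ and $a'$ have degree at most $h$ in $z$. By the last two equations, $b$ and $c'$ have degree less than $h$. Hence the coefficients of $z^h$ satisfy $a_hZ=Za'_h$. By induction, $a_h=Z\sigma+\nu$ and $a'_h=\sigma Z+\nu$, where the matrix $\sigma$ and the scalar $\nu$ are free of $z$.

If $h\ge1$, take
$$s=z^{h-1}\begin{pmatrix}z\sigma&-\sigma u\\-v\sigma&-\nu\end{pmatrix},\qquad\mu=z^{h-1}(z\nu+v\sigma u).$$
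The last row of $Ys+\mu$ and the last column of $sY+\mu$ vanish. Their upper left blocks are $z^ha_h$ and $z^ha'_h$ up to lower powers of $z$. Subtracting this pair preserves our normalization and lowers $h$.

We may thus assume that $h=0$, so $b=0$ and $c'=0$. Subtracting the pair with $s=\operatorname{diag}(\sigma,0)$ and $\mu=0$ gives $a=a'=\nu$, while $b,c',f,f'$ remain zero. The last equation in \eqref{blocks} now says that $(-c,\nu)W=0$, where $W=\binom Zv$. As $\delta(W)=(-v\adj Z,\det Z)$, Lemma \ref{rect}(a) yields $c=\lambda v\adj Z$ and $\nu=\lambda\det Z$. Thus $q=Ys$ with $s=\operatorname{diag}(\lambda\adj Z,0)$. Finally $Y(r-sY)=0$, so $r=sY$ by Lemma \ref{det}.
\end{proof}

\begin{corollary}\label{cent}
If $q\in M_n(T)$ commutes with $Y$ and $\deg q<n(N-1)$, then $q\in T[Y]$.
\end{corollary}

\begin{proof}
Put $X=Y-t$ and consider solutions of $q'X=Xr'$ over $T[t]$ whose degree in $\xi$ is less than $n(N-1)$. Proposition \ref{two} applies to their parts of highest degree in $\xi$. That degree can therefore be lowered by subtracting a pair $(Xs+\mu,sX+\mu)$, so every such solution is a pair of this kind. In particular, $q=(Y-t)s(t)+\mu(t)$. Applying the map $\sum a_jt^j\mapsto\sum Y^ja_j$ gives $q=\mu(Y)$.
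\end{proof}

From now on $n\ge2$. Put $\tau=\tr(\adj Y)$.

\begin{lemma}\label{div}
Let $e<(n-1)(N-1)$. An element $\nu\in T$ is a multiple of $\det Y$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\deg\nu\le e$ and $\nu\tau$ is a multiple of $\det Y$;
\item[(b)] $\nu=qY+Yr$ with $q,r\in M_n(T)$ of degree at most $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the multidegrees lexicographically, comparing $\alpha_n$ first. Let $\nu_0$ be the lowest component of $\nu$, of multidegree $(\alpha,\beta)$. It suffices to show that $\det Y$ divides $\nu_0$, since $\nu-\nu_0$ then satisfies the same hypothesis.

The lowest component of $\tau$ is $\det Z$. So in case (a) we have
\begin{equation}\label{low}
\nu_0\det Z=\lambda\det Y,
\end{equation}
with $\lambda$ of multidegree $(\alpha-\eps_n,\beta-\eps_n)$. In case (b), take the component indexed by $(\alpha-\eps_n,\beta-\eps_n)$ in the grading \eqref{grad}. By the choice of $\nu_0$, it reads $\nu_0E_{nn}=q_0Y+Yr_0$, where $E_{nn}$ is a matrix unit. Multiplying by $\adj Y$ and taking traces gives \eqref{low} again.

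Write $Y=(W|y)$, where $y$ is the last column. Then \eqref{low} says that $\delta(W)(\nu_0\eps_n-\lambda y)=0$. The vector in parentheses has degree $\deg\nu_0-\beta_n$ in $W$. If this is at most $e$, Lemma \ref{rect}(b) shows that $\nu_0\eps_n=Yg$ for some column $g$. Otherwise we are in case (b) with $\beta_n=0$. Then $q_0=0$ for reasons of multidegree, and we can take $g=r_0\eps_n$.

In either case $g$ can be taken of degree at most $e$, and it is annihilated by the first $n-1$ rows of $Y$. By the transpose of Lemma \ref{rect}(a), $g=\rho(\adj Y)\eps_n$. Hence $\nu_0=\rho\det Y$.
\end{proof}

The last two lemmas show that Corollary \ref{cent} is sharp. Let $N$ be finite, and let $J$ be the ideal of $K[\xi]$ generated by all $\xi_{ij}^N$. By a {\em relation of degree $D$} we mean a homogeneous $\mu\in K[\xi,t]$ of total degree $D$ such that
$$\deg_t\mu<n,\qquad\mu\notin J[t],\qquad\mu(Y)\in M_n(J).$$
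We can then write
\begin{equation}\label{G}
\mu(Y)=\sum_{i,j}\xi_{ij}^NG_{ij},
\end{equation}
with $G_{ij}\in M_n(K[\xi])$ homogeneous of degree $D-N$.

\begin{lemma}\label{rel}
Every relation has degree $D\ge n(N-1)+N$. If equality holds, then the image of some $G_{ij}$ in $M_n(T)$ lies outside $T[Y]$.
\end{lemma}

\begin{proof}
The $T$-module $J^l/J^{l+1}$ is free on the monomials of degree $l$ in the $\xi_{ij}^N$. If $\mu(Y)\in M_n(J^l)$, its coefficients in this basis are matrices over $T$ of degree $D-lN$ that commute with $Y$. If they all lie in $T[Y]$, then by the Cayley--Hamilton theorem we can change $\mu$ modulo $J[t]$ into a relation with $\mu(Y)\in M_n(J^{l+1})$.

Suppose the lemma fails. Then this step is possible for $l=1$, by assumption or by Corollary \ref{cent}, and for every $l\ge2$ by Corollary \ref{cent}. Eventually $\mu(Y)=0$. This is absurd, as $1,Y,\dots,Y^{n-1}$ are linearly independent over $K[\xi]$.
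\end{proof}

\begin{lemma}\label{exist}
If $N$ is a power of $p=\cha(K)$, there exists a relation of degree $n(N-1)+N$.
\end{lemma}

\begin{proof}
We may take $K=\F_p$. Let $X=t-Y$, so that $K[\xi,t]=K[X][t]$. Let $I\subseteq K[X]$ be the ideal of $(n-1)$-minors, $S=K[X]/I$, and $a=n(n-2)$. We use two known facts. The ring $S$ is Gorenstein with graded canonical module $S(-a)$ \cite{GN,BV}. It is also Frobenius split \cite[Theorem 7.14]{HH}, so its subring $S^N$ of $N$-th powers is a direct summand of the $S^N$-module $S$.

By graded duality, $\operatorname{Hom}_{S^N}(S,S^N)$ is a free $S$-module on one generator of degree $-(N-1)a$. A splitting is a multiple of this generator. Composing the generator with the $N$-th root map, we obtain an additive map $\Theta:S\to S$ and a homogeneous $g\in S$ such that
$$\Theta(u^Nf)=u\Theta(f)\ \ (u,f\in S),\qquad\Theta(g)=1,\qquad\deg g=(N-1)a.$$
Extend $\Theta$ to $S[t]$ by $\Theta(ft^{Nj-1})=\Theta(f)t^{j-1}$ for $j\ge1$, and by $\Theta(ft^i)=0$ for all other $i$. The first identity persists, so $\Theta$ maps $JS[t]$ into the ideal $(\xi_{ij})$. But $S[t]/(\xi_{ij})=K[t]/(t^{n-1})$ and $\Theta(gt^{N(n-1)-1})=t^{n-2}$. Therefore $S[t]/JS[t]$ is nonzero in degree
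$$b=(N-1)n(n-2)+N(n-1)-1.$$

This quotient equals $A/IA$, where $A=T[t]/(\det X)$. The algebra $A$ is a graded Artinian complete intersection. Multiplication thus gives a perfect pairing into its top degree $\sigma=n^2(N-1)+n-1$. It follows that $I$ annihilates a nonzero $\mu\in A$ of degree $\sigma-b=n(N-1)+N$.

Represent $\mu$ by a polynomial of degree less than $n$ in $t$. Over $T[t]$ we have $\mu\adj X=(\det X)s$ for some matrix $s$. Multiply by $X$ and cancel the monic polynomial $\det X$ to get $\mu=Xs$. As in Corollary \ref{cent}, $\mu(Y)=0$ in $M_n(T)$.
\end{proof}

\section{Passage to prime rings}\label{s3}

Let $R$, $k$, and $N$ be as at the end of the introduction. If $R$ is not a PI ring, put $n=\infty$. Otherwise, by Posner's theorem, $Q=RC$ is a central simple $C$-algebra of dimension $n^2$ for some $n\ge2$, and $C$ is the field of fractions of the center of $R$ (see \cite[Appendix C]{FI}). In that case let $\sum_j(-1)^jc_j(x)t^{n-j}$ be the reduced characteristic polynomial of $x$, and set
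\begin{equation}\label{adj}
\det=c_n,\qquad\tau=c_{n-1},\qquad\adj(x)=\sum_{i=0}^{n-1}(-1)^ic_{n-1-i}(x)x^i.
\end{equation}
Here $c_j:R\to C$ is the trace of a $j$-linear map, and $x\adj(x)=\det(x)$. {\em If $n=\infty$, terms involving $\adj$ are to be omitted.} Bounds such as $n(N-1)$ are infinite when $n$ or $N$ is.

Let $\Pe_e$ be the space of polynomial maps $R\to Q$ of degree at most $e$, and $\Ce_e$ the space of such maps $R\to C$. Both are zero for $e<0$. A linear projection onto $C$ shows that every $C$-valued member of $\Pe_e$ lies in $\Ce_e$. We often suppress the argument, writing $xs$ for the map $x\mapsto xs(x)$.

\begin{proposition}\label{key}
Let $q,r\in\Pe_e$.
\begin{enumerate}
\item[(a)] If $e<n(N-1)$ and $xr=0$, then $r=0$.
\item[(b)] If $e<n(N-1)$ and $q$ is commuting, then $q\in\sum_i\Ce_{e-i}x^i$.
\item[(c)] If $e<(n-1)(N-1)$ and $qx+xr$ is $C$-valued, then
$$q=xs+\mu,\qquad r=\lambda\adj(x)-sx-\mu$$
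for some $s\in\Pe_{e-1}$, $\mu\in\Ce_e$, and $\lambda\in\Ce_{e-n+1}$.
\item[(d)] If $n<\infty$, $e<(n-1)(N-1)$, $\nu\in\Ce_e$, and $\nu\tau\in\Ce_{e-1}\det$, then $\nu\in\Ce_{e-n}\det$.
\item[(e)] If $e\le n(N-1)$, $\mu_i\in\Ce_{e-i}$, and $\sum_{i<n}\mu_ix^i=0$, then all $\mu_i=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for $n<\infty$]
Choose a finite extension $K$ of $C$ with $Q\otimes_CK=M_n(K)$. The matrix entries $\xi_{ij}:R\to K$ are $k$-linear functions, and they are linearly independent over $K$. Let $V\subseteq R$ be a finite dimensional $k$-subspace on which they remain independent. Complete them to a $K$-basis $\xi,\zeta$ of $\operatorname{Hom}_k(V,K)$.

Let $\Fe$ be the algebra of polynomial maps $V\to K$, filtered by degree. If $k$ is infinite, $\Fe$ is the polynomial algebra $K[\xi,\zeta]$. If $k$ is finite, the $N$-th power of a linear function is linear. The maps of degree at most $e$ are then spanned by the monomials of degree at most $e$ that are {\em reduced}, meaning that all exponents are less than $N$. There are $N^{\dim V}$ reduced monomials in all, and $\Fe$ contains every function $V\to K$, so they form a basis. In both cases
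\begin{equation}\label{gr}
\operatorname{gr}\Fe=T_N(Y)\otimes_KT_N(\zeta).
\end{equation}

Each assertion says that the solutions of a linear equation are given by a linear formula. In (c) the equation is $qx+xr=\nu$, and the formula includes $\nu=\lambda\det$. In (d) the equation is $\nu\tau=\lambda\det$, and the formula is $(\nu,\lambda)=(\rho\det,\rho\tau)$.

All five assertions hold for homogeneous elements over \eqref{gr}. Indeed, (a) and (b) are Lemma \ref{det} and Corollary \ref{cent}. For (c), Lemma \ref{div}(b) gives $\nu=\lambda\det Y$, and Proposition \ref{two} applies to $qY=Y(\lambda\adj Y-r)$. Lemmas \ref{div}(a) and \ref{det} give (d). Assertion (e) is clear for $N=\infty$ and follows from Lemma \ref{rel} otherwise.

Given a solution over $\Fe$, express its leading part by the formula, lift the parameters to $\Fe$, and subtract. This leaves a solution with $e-1$ in place of $e$. By induction, the assertions hold on $V$, with parameters of the required degrees taking values in $K$ or $M_n(K)$.

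It remains to pass from $V$ and $K$ to $R$ and $C$. For (a) and (e) this is immediate. For the others, fix a $k$-basis of $R$ and a $C$-basis of $Q$. The parameters we seek are sums of traces of multilinear maps. Regard the coordinates of the values of these maps on tuples of basis elements as unknowns in $C$. Each $x\in R$ imposes $C$-linear equations, each involving finitely many unknowns. Any finite set of elements of $R$ lies in some $V$, and multilinear maps extend from $V$ to $R$. So every finite subsystem is solvable over $K$, and hence over $C$. A linear system over a field is solvable as soon as all its finite subsystems are.
\end{proof}

For $n=\infty$ we use the fact that $R$ is a $t$-free subset of $Q$ for every $t$ \cite[Corollary 5.12]{FI}. Write $\bar y=(y_1,\dots,y_t)$, and let superscripts indicate omitted variables. For arbitrary maps $E_i,F_j:R^{t-1}\to Q$, this fact implies the following.
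\begin{enumerate}
\item[(F1)] If $\sum_jy_jF_j(\bar y^j)\in C$ for all $\bar y$, then all $F_j=0$.
\item[(F2)] If $\sum_iE_i(\bar y^i)y_i+\sum_jy_jF_j(\bar y^j)\in C$ for all $\bar y$, then $E_t(\bar y^t)=\sum_{j<t}y_jS_j(\bar y^{jt})+\Lambda(\bar y^t)$ for some maps $S_j$ into $Q$ and $\Lambda$ into $C$.
\end{enumerate}

\begin{proof}[Proof for $n=\infty$]
Put $\Delta_yf(x)=f(x+y)-f(x)$ and $\Delta_{\bar y}=\Delta_{y_1}\cdots\Delta_{y_t}$. Say that $f$ has {\em order} at most $e$ if all its $(e+1)$-fold differences vanish. This is so for $f\in\Pe_e$. The $e$-fold difference $\hat f(y_1,\dots,y_e)$ is then independent of $x$, symmetric, and multiadditive. Induction on $t$ gives
\begin{equation}\label{leib}
\Delta_{\bar y}(xf)=(x+y_1+\dots+y_t)\Delta_{\bar y}f+\sum_iy_i\Delta_{\bar y^i}f,
\end{equation}
and likewise for $fx$. If $xr$ is $C$-valued, \eqref{leib} and (F1) give $\hat r=0$, and so $r=0$ by induction on the order. This proves (a) and, applied repeatedly, (e).

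We first prove (c) with orders in place of degrees. By \eqref{leib} and (F2),
$$\hat q(\bar y)=\sum_{j=1}^ey_jS_j(\bar y^j)+\Lambda(\bar y),\qquad\bar y\in R^e.$$
By (F1) this representation is unique. Since $\hat q$ is symmetric, so is $\Lambda$, and all $S_j$ equal one symmetric map $S$. Applying (F1) to the identity expressing the additivity of $\hat q$ in $y_1$ shows that $S$ and $\Lambda$ are multiadditive.

We claim that $S=\hat s$ and $\Lambda=\hat\mu$ for some $s:R\to Q$ and $\mu:R\to C$ of orders at most $e-1$ and $e$. In characteristic $0$, divide the traces by factorials. In characteristic $p$ we have $\Delta_y^p=0$, so $\hat q$ vanishes when $p$ arguments coincide. Fixing these arguments and applying (F1) to the others shows that $S$ and $\Lambda$ have the same property. The integration of such forms is familiar (cf.\ \cite{TZ}). Given an $\F_p$-basis $(b_i)$ of $R$, put
$$\mu\Bigl(\sum\gamma_ib_i\Bigr)=\sum_a\Lambda(b^a)\prod_i\frac{\gamma_i^{a_i}}{a_i!}.$$
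The sum is over all $a$ with $0\le a_i<p$ and $\sum a_i=e$, and the tuple $b^a$ contains $b_i$ exactly $a_i$ times. Then $\hat\mu$ and $\Lambda$ agree on tuples of basis elements, so they are equal. The same construction gives $s$.

Now replace $(q,r)$ by $(q-xs-\mu,\ r+sx+\mu)$. Then $\hat q=0$, and (F1) gives $\hat r=0$. By induction, the original pair has the form $(xs+\mu,\ -sx-\mu)$, with $\mu$ taking values in $C$ and $s$ of order at most $e-1$.

We must still show that $s\in\Pe_{e-1}$; then $\mu=q-xs\in\Ce_e$. By linear algebra, $f\in\Pe_l$ if and only if $f$ is killed by every finite sum of evaluations $\omega(f)=\sum\gamma_if(x_i)$, $\gamma_i\in k$, for which $\sum\gamma_ix_i^{\otimes j}=0$ for $0\le j\le l$. We show by downward induction that all $t$-fold differences of $s$ lie in $\Pe_{e-1-t}$. For $t=e$ they are zero. If the claim holds for some $t\ge1$, then by \eqref{leib} the map $\sum_iy_i\Delta_{\bar y^i}s$ differs from a member of $\Pe_{e-t}$ by a $C$-valued map. For each $\omega$ as above with $l=e-t$, it follows that $\sum_iy_i\,\omega(\Delta_{\bar y^i}s)\in C$. By (F1), $\omega(\Delta_{\bar y^i}s)=0$, which is the claim for $t-1$. This proves (c).

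Finally, if $q$ is commuting, (c) with $r=-q$ gives $q=xs+\mu=sx+\mu$. Thus $s$ is commuting, and (b) follows by induction on $e$.
\end{proof}

\section{Commuting traces}

\begin{theorem}\label{comm}
Let $R$ be a noncommutative prime $k$-algebra of PI degree $n\le\infty$, and let $N=|k|$.
\begin{enumerate}
\item[(a)] Suppose that $d<n(N-1)$, or that $d=n(N-1)$ and $R\not\cong M_n(k)$. Then every commuting $q\in\Pe_d$ equals $\sum_{i=0}^d\mu_ix^i$ for some $\mu_i\in\Ce_{d-i}$.
\item[(b)] If $d>n(N-1)$ and $R\not\cong M_n(k)$, then some commuting trace of a $d$-linear map $R^d\to Q$ is not of this form.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{key}(b), we may assume that $n$ and $N$ are finite and $R\not\cong M_n(k)$. By Wedderburn's theorems, $C\ne k$. So the center of $R$ contains an element $z$ with $z^N\ne z$.

Keep the notation $K,\xi_{ij},V,\Fe$ of Section \ref{s3}, and put $\eta_{ij}=\xi_{ij}^N$. These $2n^2$ linear functions are independent over $K$. Indeed, evaluating a dependence at $x$ and at $zx$ separates it into one among the $\xi_{ij}$ and one among the $\eta_{ij}$. On a $C$-basis of $Q$ contained in $R$, the matrix of values of the $\xi_{ij}$ has a nonzero determinant, and the determinant for the $\eta_{ij}$ is its $N$-th power. For all sufficiently large $V$ we can thus choose a basis of $\operatorname{Hom}_k(V,K)$ of the form $\xi,\eta,\zeta$.

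(a) Let $d=n(N-1)$. Give a monomial of degree $a$ in $\xi$ and degree $b$ in $\eta,\zeta$ the {\em weight} $a+Nb$. Order the pairs $(a,b)$ first by weight and then by $a+b$. Replacing an $N$-th power by the linear function it equals produces only lower pairs, and it lowers the degree. Hence the leading part of $q|_V$ commutes with $Y$ over $T_N(Y)\otimes T_N(\eta,\zeta)$.

If the leading pair has $a<d$, Corollary \ref{cent} lets us remove the leading part by subtracting a map of the desired form. Since $a+b\le d$, this process stops only at zero or at the pair $(d,0)$. What remains has weight at most $d$.

Now filter $\Fe$ by weight alone. The identity $\eta_{ij}=\xi_{ij}^N$ preserves weight, while reducing $\eta_{ij}^N$ or $\zeta_i^N$ lowers it. The graded algebra is therefore $T_{N^2}(Y)\otimes T_N(\zeta)$. As $d<n(N^2-1)$, Corollary \ref{cent} and induction on the weight express the remainder as $\sum\mu_ix^i$, with $\mu_i$ of weight at most $d-i$. In particular, $\mu_i$ has degree at most $d-i$. We pass from $V$ and $K$ to $R$ and $C$ as in Proposition \ref{key}.

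(b) Take the relation $\mu$ from Lemma \ref{exist}. By \eqref{G}, $\mu(Y)$ defines a commuting map
$$F=\sum\eta_{ij}G_{ij}:R\to M_n(K),$$
which is the trace of a $d_0$-linear map with $d_0=n(N-1)+1$. By Lemma \ref{rel}, some $K$-linear functional $\varphi$ on $M_n(T)$ vanishes on $T[Y]$ and satisfies $\ell:=\sum\varphi(G_{ij})\eta_{ij}\ne0$. Suppose that
\begin{equation}\label{range}
d\le n(N-1)+(\dim V-n^2)(N-1).
\end{equation}
Then $d-d_0$ is less than the top degree of $B=T_N(\eta,\zeta)$. So there is a monomial $g$ in $\eta,\zeta$ of degree $d-d_0$ with $g\ell\ne0$ in $B$. Extend the $\zeta_i$ linearly to $R$. The map $gF$ is a commuting trace of a $d$-linear map. Its degree $d$ part on $V$ lies outside $T[Y]\otimes B$, because $\varphi\otimes1$ sends it to $g\ell$. Thus $gF$ is not of the form in (a), even with $K$-valued coefficients. The coordinates of $gF$ with respect to a $C$-basis of $K$ are $Q$-valued commuting traces, and one of them is the required example.

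If $R$ is infinite, \eqref{range} holds for large $V$. Otherwise $R=M_n(C)$ with $|C|=N^f$ and $f\ge2$, and we take $V=R$. Note that $n+(f-1)n^2\ge2f(n-1)$. So if \eqref{range} fails, then $j=d-2f(n-1)(N-1)$ is positive. The function $\chi(c)=c^{|C|-1}=\prod_{i<f}(c^{N^i})^{N-1}$ is the trace of an $f(N-1)$-linear map on $C$. Hence
$$q(x)=x_{11}^j\prod_{l=2}^n\bigl(\chi(x_{11})-\chi(x_{1l})\bigr)\bigl(\chi(x_{11})-\chi(x_{l1})\bigr)E_{11}$$
is the trace of a $d$-linear map. It vanishes unless $x$ commutes with $E_{11}$, so it is commuting. But $q(1)=E_{11}\notin C$.
\end{proof}

The smallest example is easy to write down. If $C\ne\F_2$ is a field of characteristic $2$, then $x\mapsto x_{12}x_{21}\tr(x)(x-x_{22})$ is a commuting trace of a triadditive map on $M_2(C)$, since squaring is additive. Its coefficient $x_{12}x_{21}\tr(x)$ has degree $3$ rather than $2$.

The exception in (a) is needed. If $k$ is finite, the map
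$$x\mapsto\prod_{l>1}(1-x_{1l}^{N-1})(1-x_{l1}^{N-1})E_{11}$$
on $M_n(k)$ is commuting, is noncentral at $0$, and has degree $2(n-1)(N-1)$. For $n=2$ this equals $n(N-1)$. We do not know the exact bound for $M_n(k)$ when $n\ge3$.

We now return to the standard form in its original sense, in which each $\mu_i$ is the trace of a $(d-i)$-linear map.

\begin{corollary}\label{strict}
If $d<N$, every commuting trace of a $d$-linear map $R^d\to Q$ has a standard form. If $d\ge N$ and $R\not\cong M_n(k)$, this is true if and only if $d\le n(N-1)$ and $d\not\equiv i\pmod{N-1}$ for all $i$ with $1\le i<n$.
\end{corollary}

\begin{proof}
If $d<N$, apply Theorem \ref{comm}(a). Replacing $x$ by $\gamma x$ for $d+1$ values $\gamma\in k$, we can isolate the homogeneous part of degree $d$.

Let $d\ge N$. By Theorem \ref{comm}(b) we may assume that $d\le n(N-1)$. The identity map of $R$ is the trace of an $N$-linear map, namely coordinatewise multiplication in a basis. So for $j\ge1$, the trace of a $j$-linear map is also the trace of a $(j+N-1)$-linear map.

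Suppose that $d\equiv i$ with $1\le i<n$. Taking $i$ minimal, we have $i<d$, and $x^i$ is the trace of a $d$-linear map. If it had a standard form, the Cayley--Hamilton theorem would give one involving only powers below $n$. Proposition \ref{key}(e) would then give $\mu_i=1$, whereas $\mu_i(0)=0$.

Suppose there is no such $i$. Then $n<N\le d$. By Theorem \ref{comm}(a), a commuting trace can be written as $q=\sum_{i<n}\mu_ix^i$ with $\mu_i\in\Ce_{d-i}$. Since $q(x)=-\sum_{\gamma\in k^*}\gamma^{-d}q(\gamma x)$, we may retain in $\mu_i$ only the traces of $j$-linear maps with $j\equiv d-i\pmod{N-1}$. The value $j=0$ can occur only for $i=0$, and $\mu_0(0)=q(0)=0$. Hence each $\mu_i$ is the trace of a $(d-i)$-linear map.
\end{proof}

\section{A one-sided identity and the adjugate}

The next result extends \cite[Proposition 6.1]{BS1}.

\begin{proposition}\label{one}
Let $m\ge1$, $e+m\le(n-1)(N-1)$, and $q\in\Pe_e$. If $x^mq$ is $C$-valued, then $q=\lambda\adj(x)^m$ for some $\lambda\in\Ce_{e-m(n-1)}$. For $n=\infty$ this means that $q=0$.
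\end{proposition}

\begin{proof}
If $n=\infty$, we saw in Section \ref{s3} that $xr$ can be $C$-valued for a polynomial map $r$ only if $r=0$. Apply this $m$ times.

Let $n<\infty$. For $m=1$, Proposition \ref{key}(c) applied to the pair $(0,q)$ gives $xq=\lambda\det$ with $\lambda\in\Ce_{e-n+1}$. Then $q=\lambda\adj(x)$ by Proposition \ref{key}(a).

For $m>1$, the induction hypothesis gives $xq=\nu\adj(x)^{m-1}$ with $\nu\in\Ce_{e+1-(m-1)(n-1)}$. By \eqref{adj}, $\nu\tau^{m-1}\in x\Pe_e$. The case $m=1$ shows that $\nu\tau^{m-1}\in\Ce_{e+1-n}\det$. Applying Proposition \ref{key}(d) $m-1$ times, we get $\nu=\lambda\det$ with $\lambda\in\Ce_{e-m(n-1)}$. Thus $x(q-\lambda\adj(x)^m)=0$, and Proposition \ref{key}(a) completes the proof.
\end{proof}

\section{General functional identities of one variable}

With these tools, the unknown maps in \eqref{fi} can be eliminated one at a time, following the plan of \cite[Section 7]{BS1}.

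\begin{theorem}\label{main}
Let $R$ be a noncommutative prime $k$-algebra of PI degree $n\le\infty$, let $N=|k|$ and $m\ge1$, and assume that
$$d+m\le(n-1)(N-1).$$
Suppose that $q_0,\dots,q_m\in\Pe_d$ satisfy
$$q(x):=\sum_{i=0}^mx^iq_i(x)x^{m-i}\in C\quad\text{for all }x\in R.$$
Then there exist $s_0,\dots,s_{m-1}\in\Pe_{d-1}$, $\mu_0,\dots,\mu_{m-1}\in\Ce_d$, and $\lambda\in\Ce_{d-m(n-1)}$ such that
\begin{align*}
q_0&=xs_0+\mu_0,\\
q_i&=xs_i-s_{i-1}x+\mu_i,\qquad 0<i<m,\\
q_m&=\lambda\adj(x)^m-s_{m-1}x-\sum_{i<m}\mu_i.
\end{align*}
Moreover:
\begin{enumerate}
\item[(a)] If $q=0$, one can take $\lambda=0$.
\item[(b)] If $q\ne0$, then $n<\infty$, $d\ge m(n-1)$, and $q=\lambda\det^m$.
\item[(c)] If $d<N$ and the $q_i$ are traces of $d$-linear maps, then $s_i$, $\mu_i$, and $\lambda$ can be chosen as traces of multilinear maps in $d-1$, $d$, and $d-m(n-1)$ variables, respectively.
\end{enumerate}
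\end{theorem}

\begin{proof}
Put $\mathcal U_e=x\Pe_{e-1}+\Ce_e$. For $e<d+m$, Proposition \ref{key}(c) shows that
\begin{equation}\label{cancel}
f\in\Pe_e\ \text{ and }\ fx\in\mathcal U_{e+1}\quad\Longrightarrow\quad f\in\mathcal U_e.
\end{equation}

Suppose that $0\le j<m$ and $q_i=0$ for all $i<j$. Then $q=x^jr$, where
$$r=\sum_{i=j}^mx^{i-j}q_ix^{m-i}\in\Pe_{d+m-j}.$$
We have $r\in\mathcal U_{d+m-j}$. For $j=0$ this follows from the hypothesis, and for $j\ge1$ from Proposition \ref{one} and \eqref{adj}. Consequently $q_jx^{m-j}\in\mathcal U_{d+m-j}$. Repeated use of \eqref{cancel} gives $q_j=xs_j+\mu_j$ with $s_j\in\Pe_{d-1}$ and $\mu_j\in\Ce_d$. Now replace $q_j$ by $0$, add $s_jx$ to $q_{j+1}$, and add $\mu_j$ to $q_m$. This leaves $q$ unchanged and keeps all the maps in $\Pe_d$.

Carry out this step for $j=0,\dots,m-1$. We obtain the stated formulas for the original $q_0,\dots,q_{m-1}$, together with
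$$q=x^m\Bigl(q_m+s_{m-1}x+\sum_{i<m}\mu_i\Bigr).$$
Proposition \ref{one} gives the formula for $q_m$ and (b). If $q=0$, the expression in parentheses vanishes by Proposition \ref{key}(a), which proves (a). For (c), take the homogeneous parts of degree $d$ in the formulas, as in Corollary \ref{strict}.
\end{proof}

Conversely, any maps given by these formulas satisfy \eqref{fi}. Taking $k$ to be the prime field, we obtain the solution of the problem from \cite{BS1}.

\begin{corollary}
Let $R$ be a noncommutative prime ring, and let $q_0,\dots,q_m$ be traces of $d$-additive maps $R^d\to Q$ satisfying \eqref{fi}. Assume that $\cha(R)=0$, or $\cha(R)>d+m$, or, more generally, that $\cha(R)=p>d$ and $d+m\le(n-1)(p-1)$. Then the formulas of Theorem \ref{main} hold with $s_i$, $\mu_i$, and $\lambda$ the traces of multiadditive maps in $d-1$, $d$, and $d-m(n-1)$ variables.
\end{corollary}

\begin{remark}
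Theorem \ref{main} contains \cite[Theorem 7.1]{BS1}. For commutative algebras one simply takes $s_i=0$ and $\adj=1$, so only the range of the $s_i$ needs checking. Let $R$ be unital, let $k$ be infinite, and let the $q_i$ take values in $RC$. For fixed $x$, the map $\gamma\mapsto s_0(x+\gamma)+RC$ is a polynomial in $\gamma\in k$ with coefficients in $Q/RC$. It is annihilated by $x+\gamma$, so it can have no nonzero leading coefficient. Hence $s_0$, and inductively each $s_i$, takes values in $RC$.
\end{remark}

\begin{remark}
The bound in Theorem \ref{main} cannot be dropped for any $m$. Let $n$ and $N$ be finite, $C$ infinite, and $d=n(N-1)+1$. Take the example $q_0$ from Theorem \ref{comm}(b), and put $q_1=-q_0$ and $q_i=0$ for $i>1$. The sum in \eqref{fi} is then zero.

Suppose that $q_0=xs+\mu$ with $s\in\Pe_{d-1}$ and $\mu\in\Ce_d$. Then $f=[s,x]\in\Pe_d$ satisfies $xf=0$, so $f(x)=0$ whenever $\det(x)\ne0$. The center of $R$ is infinite. Given $x$, we can therefore choose central $z_1,\dots,z_{d+1}$ such that $\det(x+z)\ne0$ for each of their nonempty subsums $z$. The identity $\Delta_{z_1}\cdots\Delta_{z_{d+1}}f(x)=0$ now gives $f(x)=0$. Thus $s$ is commuting. Theorem \ref{comm}(a), applied to $s$, contradicts the choice of $q_0$.
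\end{remark}

\begin{thebibliography}{99}

\bibitem{Bei} K. I. Beidar, On functional identities and commuting additive mappings, {\em Comm. Algebra} {\bf 26} (1998), 1819--1850.

\bibitem{BRRS} B. Betti, C. Raicu, F. Romeo, J. Singh, Diagonal F-thresholds for determinants and Pfaffians, arXiv:2602.05761.

\bibitem{B1} M. Bre\v sar, Centralizing mappings and derivations in prime rings, {\em J. Algebra} {\bf 156} (1993), 385--394.

\bibitem{B2} M. Bre\v sar, Commuting traces of biadditive mappings, commutativity-preserving mappings and Lie mappings, {\em Trans. Amer. Math. Soc.} {\bf 335} (1993), 525--546.

\bibitem{B3} M. Bre\v sar, Commuting maps: a survey, {\em Taiwanese J. Math.} {\bf 8} (2004), 361--397.

\bibitem{B4} M. Bre\v sar, Functional identities and their applications, arXiv:2302.10451.

\bibitem{FI} M. Bre\v sar, M. A. Chebotar, W. S. Martindale 3rd, {\em Functional Identities}, Birkh\"auser, 2007.

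\bibitem{BSe} M. Bre\v sar, P. \v Semrl, Commuting traces of biadditive maps revisited, {\em Comm. Algebra} {\bf 31} (2003), 381--388.

\bibitem{BS1} M. Bre\v sar, \v S. \v Spenko, Functional identities of one variable, arXiv:1307.2260.

\bibitem{BS2} M. Bre\v sar, \v S. \v Spenko, Functional identities on matrix algebras, arXiv:1403.5454.

\bibitem{BV} W. Bruns, U. Vetter, {\em Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{GN} T. H. Gulliksen, O. G. Neg\aa rd, Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels, {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 274} (1972), 16--18.

\bibitem{HH} M. Hochster, C. Huneke, Tight closure of parameter ideals and splitting in module-finite extensions, {\em J. Algebraic Geom.} {\bf 3} (1994), 599--670.

\bibitem{LLWW} P.-H. Lee, J.-S. Lin, R.-J. Wang, T.-L. Wong, Commuting traces of multiadditive mappings, {\em J. Algebra} {\bf 193} (1997), 709--723.

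\bibitem{TZ} T. Tao, T. Ziegler, The inverse conjecture for the Gowers norm over finite fields in low characteristic, {\em Ann. Comb.} {\bf 16} (2012), 121--188.

\end{thebibliography}

\end{document}
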